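\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title[Traveling waves via the Bloch resolvent]
{Traveling waves in periodic metric graphs\\ via the Bloch resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Le Coz, Pelinovsky and Schneider on
traveling modulating pulses for the nonlinear Schr\"odinger (NLS) equation on
the necklace graph. Their construction solves the profile equation on a long
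finite interval. We obtain this solution from one contraction, after averaging
the Bloch resolvent over small circles of complex wave numbers. No normal form
transformations, invariant manifolds or semigroup bounds are needed. The same
resolvent estimates, with a suitable Floquet parameter, also give an exact
traveling wave on the whole graph for all times, as the statement of the
theorem requires.
\end{abstract}

\maketitle

\section{Introduction}

A pulse that moves through a periodic medium resonates with infinitely many
linear waves. Such pulses are usually constructed by spatial dynamics, where
the resonant waves form an infinite-dimensional center manifold. This was done
for homogeneous media in \cite{GS} and for periodic media in \cite{DPS}.

On the necklace graph, standing waves were obtained in \cite{PS}. Traveling
waves were introduced by Le Coz, Pelinovsky and Schneider \cite{LPS}, and we
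know of no proof of their existence theorem other than the original one. Our
aim is to prove it directly from the resolvent of the Bloch operator.

\subsection{Formulation of the evolution model}

A cell $\Gamma_0$ of the necklace graph $\Gamma$ consists of a segment of
length $L_1$ followed by two parallel arcs of length $L_2=2\pi-L_1$. We look
for solutions which agree on parallel arcs, and regard them as functions of
$x\in\R$. Let $\rho$ be $2\pi$-periodic, with $\rho=1$ on $(0,L_1)$ and
$\rho=2$ on $(L_1,2\pi)$. The Neumann--Kirchhoff conditions say that $\psi$ and
$\rho\,\partial_x\psi$ are continuous, so the NLS equation on $\Gamma$ reads
\begin{equation}\label{nls}
i\partial_t\psi+\rho^{-1}\partial_x(\rho\,\partial_x\psi)+2|\psi|^2\psi=0 .
\end{equation}
Put $\T=\R/2\pi\Z$ and $L^p=L^p(\T,\rho\,dx)$. Let $H^1=H^1(\T)$, with dual
$H^{-1}$. The Bloch operator
\[
H(k)=-\rho^{-1}(\partial_x+ik)\rho(\partial_x+ik):H^1\to H^{-1}
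\]
is self-adjoint in $L^2$ for real $k$. Its eigenvalues $\omega_m(k)$ are even
and $1$-periodic, with eigenfunctions $f_m(k,\cdot)$. The other bands of
$\Gamma$ are flat and play no role.

\subsection{Main results}

The following is Theorem 1 of \cite{LPS}. Multiplicities of roots are counted
over all bands together.

\begin{theorem}\label{main}
Let $\omega_{m_0}''(\ell_0)>0$, and put $c_0=\omega_{m_0}'(\ell_0)$,
$\sigma_0=c_0\ell_0-\omega_{m_0}(\ell_0)$ and $f=f_{m_0}(\ell_0,\cdot)$.
Suppose that the roots $\lambda\in i\R$ of
\[
\sigma_0+ic_0\lambda+\omega_m(-i\lambda)=0,\qquad m\in\mathbb N,
\]
are simple, apart from the double root $i\ell_0$ for $m=m_0$. Let
$A\in H^\infty(\R)$ be a nonzero solution of
\[
aA''-A+2\gamma|A|^2A=0,\qquad a=\tfrac12\omega_{m_0}''(\ell_0),\quad
\gamma=\|f\|_{L^4}^4/\|f\|_{L^2}^2 .
\]
Given $N_0>0$, there are $\eps_0,C_0>0$ such that for each $\eps\in(0,\eps_0)$
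equation \eqref{nls} has a classical solution
\begin{equation}\label{wave}
\psi(t,x)=\phi(x-c_0t,x)\,e^{i(\sigma_0+\eps^2)t},\qquad \phi:\R\times\T\to\C,
\end{equation}
with
\begin{equation}\label{bound}
\sup_{|\xi|\le N_0/\eps}\ \sup_{x\in\T}\,
\big|\phi(\xi,x)-\eps A(\eps\xi)f(x)e^{i\ell_0\xi}\big|\le C_0\eps^2 .
\end{equation}
\end{theorem}

In \cite[Lemmas 4.2 and 4.3]{LPS} the equation is solved for
$|\xi|\le N_0/\eps$, and the remainder is continued arbitrarily beyond this
interval. That argument, which also uses the uniform semigroup bounds of
\cite[Assumption 4.2]{LPS}, therefore addresses the following statement.

\begin{theorem}\label{local}
In the setting of Theorem \ref{main}, there is a profile $\phi$ satisfying
\eqref{bound} such that \eqref{wave} solves \eqref{nls} for
$|x-c_0t|\le N_0/\eps$.
\end{theorem}

We prove Theorem \ref{local} in half a page from two linear lemmas. This
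replaces the near-identity transformations, the spectral decomposition and the
center-stable manifold of \cite{LPS}. Solving the equation for all $\xi$ takes
a longer argument, which has no counterpart in \cite{LPS}. We repeat the pulse
at distances of order $\eps^{-1}\log(1/\eps)$ and avoid small divisors by
choosing the phase shift between consecutive pulses. No value of $\eps$ is
excluded, and no Diophantine hypothesis or Nash--Moser iteration is used.

Several ideas are borrowed. Averaging over complex frequencies comes from
H\"ormander's proof of the Malgrange--Ehrenpreis theorem
\cite[Section 7.3]{H1}. The comparison of a rescaled multiplier with its
long-wave limit follows \cite{FP}, and reversibility is used as in \cite{LPS}.
The separation of singular sites and the gluing of local estimates go back to
\cite{CW}. Replacing Nash--Moser iteration by paralinearization \cite{Bony} and
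a fixed point is due to H\"ormander \cite{H2}, and was developed for small
divisors by Alazard and Shao \cite{AS1,AS2}. Lipschitz extension in the
parameters is common in KAM theory. Related long-period solutions of
Klein--Gordon equations were found by Lu \cite{Lu}, for $\eps$ outside a
resonant set.

\subsection{Organization of the paper}

Section \ref{s-lin} contains the two linear lemmas. Theorem \ref{local} is
proved in Section \ref{s-loc} and Theorem \ref{main} in Section \ref{s-glob}.
These two sections are independent of each other. Throughout, $\eps$ is small
and $C$ does not depend on $\eps$.

\section{Linear theory}\label{s-lin}

Write $\phi=\eps e^{i\ell_0\xi}U(X,x)$ with $X=\eps\xi$, and put
$D=-i\partial_X$. To a frequency $K$ we attach
\[
k=\ell_0+\eps K,\quad \omega=c_0k-\sigma_0-\eps^2,\quad
\cL(K)=\eps^{-2}(H(k)-\omega),\quad G(K)=\cL(K)^{-1}.
\]
Then \eqref{nls} becomes $\cL U=2|U|^2U$, where $\cL=\cL(D)$.

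Let $SU(X,x)=U(-X,L_1-x)$, and call $U$ \emph{reversible} if $SU=\overline U$.
Equivalently, each Fourier coefficient $v$ of $U$ in $X$ satisfies
$v(L_1-x)=\overline{v(x)}$. We seek reversible solutions of
\begin{equation}\label{prof}
\cL U=\cN(U),\qquad \cN(U):=2U^2SU .
\end{equation}
Both sides preserve reversibility. For reversible $U$, the derivative
$\cN'(U)=4|U|^2+2U^2S$ is complex linear and symmetric.

By hypothesis, $\omega_{m_0}(\ell_0)$ is a simple eigenvalue. Also $c_0\ne0$,
since otherwise $i(\ell_0+1)$ would be another double root. Rescaling $f$ does
not change the set of products $Af$. By phase and translation invariance, after
enlarging $N_0$, we may thus assume that $f$ is reversible, $\|f\|_{L^2}=1$ and
$A=\gamma^{-1/2}\sech(X/\sqrt a)$.

\subsection{Wave numbers close to $\ell_0$}

Let $P$ be the orthogonal projection onto $f$, and put
\[
U_0=Af,\qquad V_0=\cN'(U_0),\qquad G_0(K)=(1+aK^2)^{-1}P .
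\]
With $G_0=G_0(D)$, the equation for $A$ says that $U_0=G_0\cN(U_0)$.

Let $W$ be the Banach algebra of functions $U=\int e^{iKX}\hat U(K)\,dK$ with
norm $\int(1+|K|)^2\|\hat U(K)\|_{C(\T)}\,dK$. Let $\mathcal E$ be the algebra
of smooth maps $\R\to H^1$ whose derivatives of all orders are $O(e^{-b|X|})$,
where $b=1/(2\sqrt a)$.

\begin{lemma}\label{near}
There is $\delta>0$ such that $\|G(K)-G_0(K)\|_{L^2\to H^1}\le C\eps$ for real
$|K|\le2\delta/\eps$. The operator $1-G_0V_0$ is invertible on
$L^2(\R\times\T)$, on $W$ and on $\mathcal E$.
\end{lemma}

\begin{proof}
Splitting off the simple eigenvalue $\omega_{m_0}(k)$ gives
\begin{equation}\label{split}
G(K)=\frac{P(\eps K)}{1+a(\eps K)K^2}+\eps^2R(\eps K,\eps^2),
\end{equation}
where $P(\cdot)$, $a(\cdot)$ and $R$ are analytic near zero, $P(0)=P$ and
$a(0)=a$. The first claim follows.

The equation $v-G_0V_0v=g$ is equivalent to $v=g+B(X)f$ with
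\[
-aB''+B-\gamma A^2\big(4B(X)+2B(-X)\big)=(V_0g,f)_{L^2}.
\]
The operator on the left is $-a\partial_X^2+1-6\gamma A^2$ on even functions
and $-a\partial_X^2+1-2\gamma A^2$ on odd functions. These two operators have
essential spectrum $[1,\infty)$. Their kernels are spanned by $A'$ and $A$,
which have the opposite parities. So there is a unique solution $B\in H^2(\R)$.
The equation gives $B\in H^4(\R)$ if $g\in W$, and $Bf\in\mathcal E$ if
$g\in\mathcal E$, because $A$ and the kernel of $G_0$ decay like $e^{-2b|X|}$.
\end{proof}

\subsection{The remaining wave numbers}

Half the trace of the monodromy matrix of $-\rho^{-1}(\rho h')'=\omega h$ is
\[
\Delta(\omega)=\cos\mu L_1\cos\mu L_2-\tfrac54\sin\mu L_1\sin\mu L_2,
\qquad \mu=\sqrt\omega,
\]
as one sees by multiplying the transfer matrices of the two edges. Thus
$\Delta'(\omega)=O(\omega^{-1/2})$ as $\omega\to+\infty$, and the bands are
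determined by
\begin{equation}\label{disc}
\Delta(\omega_m(k))=\cos2\pi k .
\end{equation}
At a simple eigenvalue we have $\Delta'\ne0$. To see this, differentiate
\eqref{disc} once, or twice if $2k\in\Z$, where $\omega_m'=0$. The hypothesis
of Theorem \ref{main} therefore implies that for $\eps=0$ the real zeros
$k\neq\ell_0$ of
\[
F(k)=\Delta(c_0k-\sigma_0-\eps^2)-\cos2\pi k
\]
are simple. They need not be uniformly separated, and the next lemma allows for
this.

\begin{lemma}\label{far}
There is $\beta=\beta(\eps)\to0$ with the following property. For each real
$K_*$ with $|K_*|\ge\delta/\eps$ there are a real monic polynomial $p$, with
roots within $2\eps^{-1/2}$ of $K_*$, and operators
\[
\Psi(K):L^2\to L^\infty,\qquad \Theta(K):L^2\to\C^2,\qquad
\Phi(K):\C^2\to L^\infty,
\]
analytic for $|K-K_*|\le\eps^{-1/2}$, with $\|\Psi\|+\|\Theta\|\le\beta$ and
$\|\Phi\|\le C$. In this disc, every solution of $\cL(K)v=g\in L^2$ has the
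form
\begin{equation}\label{rep}
v=\Psi g+\Phi y,\qquad p(K)y=\Theta g,\qquad |y|\le C(\|v\|+\|g\|).
\end{equation}
The degrees of the polynomials attached to $K_*$ and $-K_*$ add up to at most
two.
\end{lemma}

In particular, by the Fredholm alternative, $G(K)$ exists and
$\|G(K)\|_{L^2\to L^\infty}\le C\beta$ wherever $|p(K)|\ge1$.

\begin{proof}
Let $k_*,\omega_*$ correspond to $K_*$. If $\omega_*\le-2$, the real part of
the form of $H(k)-\omega$ is at least
$\frac12(\|(\partial_x+ik_*)v\|^2+\|v\|^2)\ge\|v\|_\infty^2/C$. We take
$\Psi=G=O(\eps^2)$, $p=1$ and $\Phi=\Theta=0$.

Otherwise put $\nu=(3+\omega_*)^{1/2}$, $h=e^{ikx}v$ and $Y=(h,\rho h'/\nu)$.
On an edge, the transfer matrix of the homogeneous equation for $Y$ is
\[
\begin{pmatrix}\cos\mu x&\nu(\rho\mu)^{-1}\sin\mu x\\
-\rho\mu\nu^{-1}\sin\mu x&\cos\mu x\end{pmatrix},
\]
which is bounded uniformly in $k_*$ for $|k-k_*|\le1$. Variation of constants
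gives $v=\Psi g+\Phi y$ with $y=Y(0)$ and $\|\Psi\|\le C\eps^2/\nu$. The first
row of the matrix shows that $|y|\le C\|\Phi y\|_{L^2}$. By Cramer's rule, the
condition $Y(2\pi)=e^{2\pi ik}y$ gives $F(k)y=\Theta_0g$, where $\Theta_0$ is
analytic and $\|\Theta_0\|\le C\eps^2/\nu$. Let the roots of $p$ be the zeros of
$F$ in $|K-K_*|<2\eps^{-1/2}$, and put $d=\deg p$ and $\Theta=p\,\Theta_0/F$.

It suffices to verify the remaining claims along a subsequence of an arbitrary
sequence $(\eps,k_*)$ with $\eps\to0$. We may assume that $F(k_*+z)$ converges
locally uniformly for $|z|<1$. If $k_*$ stays bounded, the limit vanishes at
$z=0$ to order at most one, by hypothesis. If $\omega_*\to\infty$, the limit
has the form $\alpha_1-\cos2\pi(z+\alpha_2)$ and vanishes to order at most two.
By Hurwitz's theorem, $d\le2$ and
\[
|F(k)|\ge C^{-1}\eps^{d}|p(K)|\,\eps^{(2-d)/2}
\qquad\text{for }|k-k_*|\le\sqrt\eps .
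\]
Hence $\|\Theta\|\le C\eps^{1-d/2}/\nu$. This tends to zero, because $d=2$
forces $\nu\to\infty$. In that case $\omega\to-\infty$ at $-K_*$, so the
polynomial there is $1$.
\end{proof}

\section{Traveling modulating pulses on a long interval}\label{s-loc}

\begin{proof}[Proof of Theorem \ref{local}]
Let $|K|\ge\delta/\eps$ and apply Lemma \ref{far} with $K_*=K$. One of the
circles $|z-K|=r$, $r\in\{1,3,5\}$, stays at distance at least $1$ from the
roots of $p$, so $\|G(z)\|\le C\beta$ on it. Let $r(K)$ be the least of these
radii for which this bound holds. For $|K|<\delta/\eps$ put $r(K)=0$.

Fix a real even cutoff $\chi\in C_c^\infty(\R)$ equal to $1$ near
$[-N_0,N_0]$. The operator $G_0V_0$ maps $W$ boundedly into an exponentially
weighted space $H^3(\R)f$. By Lemma \ref{near}, we can therefore take $\chi$ so
wide that $1-\chi G_0V_0$ is invertible on $W$. Define
\[
Eg(X)=\chi(X)\int_\R\frac1{2\pi}\int_0^{2\pi}
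e^{izX}G(z)\hat g(K)\,d\alpha\,dK,\qquad z=K+r(K)e^{i\alpha}.
\]
The mean of $e^{izX}$ over the circle is $e^{iKX}$. Hence $\cL Eg=g$ near
$[-N_0,N_0]$. The circles are symmetric about the real axis, so $E$ preserves
reversibility.

Since $|z-K|\le5$, we have $\|\chi e^{izX}\|_W\le C(1+|K|)^2$. Thus the
frequencies $|K|<\delta/\eps$ contribute $O(\eps)$ to $E-\chi G_0$, and the
others contribute $O(\beta+\eps^2)$. As the Fourier transform of $\cN(U_0)$
decays rapidly,
\[
\|E-\chi G_0\|_{W\to W}\to0,\qquad \|(E-\chi G_0)\cN(U_0)\|_W\le C\eps .
\]
For $U=U_0+w$, the equation $U=(1-\chi)U_0+E\cN(U)$ reads
\[
(1-\chi G_0V_0)w=(E-\chi G_0)\cN(U_0+w)
+\chi G_0\big[\cN(U_0+w)-\cN(U_0)-V_0w\big].
\]
The right side is $O(\eps)$ at $w=0$, and its Lipschitz constant on any ball of
radius $O(\eps)$ tends to zero. The contraction principle gives a reversible
solution with $\|w\|_W\le C\eps$, which implies \eqref{bound}. Near
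$[-N_0,N_0]$ we have $U=E\cN(U)$, so \eqref{prof} holds there. It holds
classically, since the weight in $W$ allows two differentiations on each edge
and every $G(z)\hat g$ satisfies the vertex conditions.
\end{proof}

\section{Traveling waves on the whole graph}\label{s-glob}

Let $\tau\ge6$ be a large absolute constant, to be fixed in Lemma \ref{param}.
Put
\[
s=60(\tau+10),\qquad s'=(s-1)/30>2\tau+19,\qquad M=3s .
\]
Constants $C$ may depend on $\tau$, but exponents written $O(1)$ do not. Let
$N$ be the least integer with
$\Lambda:=2\pi\eps N\ge8(M+2)b^{-1}\log(1/\eps)$. We consider functions
\begin{equation}\label{series}
v=\sum_{n\in\Z}v_n(x)e^{iK_nX},\qquad K_n=\frac{2\pi(n+\theta)}\Lambda,\qquad
k_n=\ell_0+\frac{n+\theta}N,
\end{equation}
so that $v(X+\Lambda)=e^{2\pi i\theta}v(X)$. The parameter $\theta$ ranges over
an interval $I\subset[0,1]$ of length $1/4$ on which
$\operatorname{dist}(2N\ell_0+2\theta,\Z)\ge1/4$.

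We identify $v$ with the sequence $(v_n)$. Then $\cL$ depends on $\theta$,
whereas
\begin{equation}\label{cubic}
\cN(v)_n(x)=2\sum_{n_1+n_2-n_3=n}v_{n_1}(x)\,v_{n_2}(x)\,v_{n_3}(L_1-x)
\end{equation}
does not. We use the weight $\br n=N+|n|$ and the norms
\[
\|v\|^2=\sum\|v_n\|_{L^2}^2,\qquad
\|v\|_{t,\pm}^2=\sum\br n^{2t}\|v_n\|_{H^{\pm1}}^2 .
\]
Let $\mathcal B$ be the set of reversible $w$ with $\|w\|_{s,+}\le1$. Such $w$
satisfy $\sum\br n^{s-1}\|w_n\|_{H^1}\le C$, and hence $\sup|w|\le CN^{1-s}$.

\subsection{The approximate solution}

Expand \eqref{split} formally as $\sum\eps^jG_j(K)$. Each $G_j$ is a polynomial
divided by a power of $1+aK^2$, so $G_j(D)$ acts on $\mathcal E$. At order
$j\ge1$, the formal equation $U=G\cN(U)$ for $U=\sum\eps^jU_j$ expresses
$(1-G_0V_0)U_j$ through $U_0,\dots,U_{j-1}$. Lemma \ref{near} determines
reversible $U_j\in\mathcal E$. Put
\[
\tilde U=\chi_0(X/\Lambda)\sum_{j\le M+1}\eps^jU_j,\qquad
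\tilde V=\cN'(\tilde U),
\]
where $\chi_0$ is an even cutoff, equal to $1$ on $[-\frac18,\frac18]$ and
supported in $[-\frac14,\frac14]$. Since $e^{-b\Lambda/8}\le\eps^{M+2}$, we have
$\tilde U=U_0+O(\eps)$, and $\cL\tilde U-\cN(\tilde U)$ is $O(\eps^M)$ in
$H^{-1}$ together with each $X$-derivative.

Expand $\tilde U$ on $|X|\le\Lambda/2$ in the series \eqref{series}. The
coefficients and their $\theta$-derivatives are
$O(\Lambda^{-1}(1+|n|/\Lambda)^{-l})$ for every $l$. Let $U^\theta$ be the part
with $|n|\le N^{1/30}$. As $\Lambda=O(\log N)$, the discarded part is smaller
than any power of $N$ in each of our norms. Therefore, for $l=0,1$,
\begin{equation}\label{app}
\sum_n\|\partial_\theta^lU^\theta_n\|_{H^1}\le C,\qquad
\big\|\partial_\theta^l\big(\cL U^\theta-\cN(U^\theta)\big)\big\|_{2s,-}\le C .
\end{equation}

\subsection{Choice of the Floquet parameter}

For integers $j\ge0$ let
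\[
B_j=\{n:\ j\le|n|\le j+\br j^{1/15}\}.
\]
We call $(\theta,w)\in I\times\mathcal B$ \emph{nonresonant} if
$u=U^\theta+w$ satisfies, for every $j$,
\begin{equation}\label{nonres}
\|v\|\le\br j^{\tau}\,\|(\cL-\cN'(u))v\|
\qquad\text{for all $v$ supported in }B_j .
\end{equation}

\begin{lemma}\label{sep}
Let $j>N^6$, $\nu=(j/N)^{1/2}$ and $\theta\in I$. For $n\in B_j$, each
eigenvalue $\omega_m(k_n)$ in $[\frac12|c_0|\nu^2,2|c_0|\nu^2]$ is simple, lies
at distance at least $1$ from the other eigenvalues of $H(k_n)$, and satisfies
$|\omega_m'(k_n)|\ge\nu/(CN)$. The restriction of $\eps^2\cL$ to $B_j$ has at
most one eigenvalue of modulus less than $|c_0|/2$, counted with multiplicity.
\end{lemma}

\begin{proof}
The choice of $I$ gives $|\sin\pi(k_n+k_{n'})|\ge1/(2N)$ for all $n,n'$. Hence
$1-|\cos2\pi k_n|\ge N^{-2}/8$, and $|\cos2\pi k_n-\cos2\pi k_{n'}|\ge2N^{-2}$
unless $k_n-k_{n'}\in\Z$. Where $|\Delta|<1$ the Floquet multipliers are
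distinct, so the eigenvalues are simple and $\Delta'\neq0$. By Rolle's theorem,
$|\Delta|$ reaches $1$ between any two eigenvalues of $H(k_n)$.

Now use \eqref{disc} and $|\Delta'|\le C/\nu$. We get the bound on $\omega_m'$.
We also find that two eigenvalues of $H(k_n)$ and $H(k_{n'})$ of size comparable
to $\nu^2$ differ by at least $\nu N^{-2}/C\ge j^{1/12}/C$, unless they are
equal and $k_n-k_{n'}\in\Z$. On $B_j$ we have
$\omega=\pm c_0\nu^2+O(j^{1/15})$. So two eigenvalues of $\eps^2\cL$ of modulus
less than $|c_0|/2$ must fall under this exception. They then differ by
$|c_0(k_n-k_{n'})|<|c_0|$, which forces $n=n'$.
\end{proof}

\begin{lemma}\label{param}
If $w:I\to\mathcal B$ is $1$-Lipschitz, then $(\theta,w(\theta))$ is
nonresonant for some $\theta\in I$.
\end{lemma}

\begin{proof}
Let $I_j$ be the set of $\theta$ for which \eqref{nonres} fails at $j$. For
$\theta\in I_j$ choose a violating $v$ with $\|v\|=1$, and put $g=\cL v$. Then
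$g$ is supported in $B_j$, $\|g\|\le C$, and
\begin{equation}\label{quasi}
g=\tilde Vv+O(N^{1-\tau})\quad\text{in }L^2(\{|X|\le3\Lambda/4\}\times\T).
\end{equation}

\emph{Case 1: $j<\delta N$.} Lemma \ref{near} gives $\|v-G_0g\|\le C\eps$. Let
$v^0$ equal $v$ for $|X|\le\Lambda/2$ and vanish elsewhere. The kernel of $G_0$
decays exponentially, and $\tilde V=V_0+O(\eps)$ is supported in
$|X|\le\Lambda/4$. So \eqref{quasi} yields $(1-G_0V_0)v^0=o(\|v^0\|)$ in
$L^2(\R\times\T)$. This contradicts Lemma \ref{near}, and $I_j$ is empty.

\emph{Case 2: $\delta N\le j\le N^6$.} We show that $v$ is determined, up to a
small error, by four numbers. This leaves room for only four Floquet
multipliers.

The frequencies of $v$ lie within $C\eps^{-1}N^{-3/5}\ll\eps^{-1/2}$ of
$\pm K_*$, where $K_*=j/(\eps N)$. Apply Lemma \ref{far} at both points, and
multiply the operators by a smooth cutoff in $\sqrt\eps(K\mp K_*)$. Then
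\begin{equation}\label{ode}
v=\sum_\pm\big(\Psi_\pm(D)g+\Phi_\pm(D)y_\pm\big),\qquad
p_\pm(D)y_\pm=\Theta_\pm(D)g,
\end{equation}
where $y_\pm$ are $\C^2$-valued sums of the form \eqref{series} with
$\|y_\pm\|\le C$. By Cauchy's estimates, the convolution kernels of
$\Psi_\pm,\Theta_\pm$ have $L^1$ norm $O(\beta)$, and those of $\Phi_\pm$ have
$L^1$ norm $O(1)$. They live on the scale $\sqrt\eps$, and their mass outside
$|X|\le1$ is smaller than any power of $N$.

If some root of $p_+p_-$ has imaginary part larger than $\beta^{1/3}$, then the
roots form one conjugate pair and $|p_\pm|\ge\beta^{2/3}$ on $\R$. In that case
\eqref{ode} gives $1\le C\beta^{1/3}$, so $I_j$ is empty. Otherwise, for
nonconstant $p_\pm$, the Duhamel kernel of $p_\pm(D)$ is bounded by
$(1+|X|)e^{\beta^{1/3}|X|}\le Ce^{b|X|/2}$. Moreover, Cauchy data of solutions
of $p_\pm(D)y=0$ grow by at most $N^{O(1)}$ over a distance $2\Lambda$. Let
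$z(X)$ list the derivatives $y_\pm^{(l)}(X)$ with $l<\deg p_\pm$. It has at most
four scalar components.

Suppose that $\theta_1,\dots,\theta_5\in I_j$ are at mutual distance at least
$N^{-7}$. Take a linear combination of the corresponding functions
$(v,g,y_\pm,z)$, with coefficients $|\alpha_i|\le1$. It still satisfies
\eqref{quasi} and \eqref{ode}, since these relations do not involve $\theta$.
Let $q$ be the $L^2$ norm of $e^{-b|X|}v$ over $|X|\le\Lambda/2$. Since
$|\tilde U|\le Ce^{-b|X|}$, we have $\|e^{b|X|}\tilde Vv\|_{L^2}\le Cq$. Solve
for $y_\pm$ on $|X|\le\Lambda/2+1$ by Duhamel's formula, starting at
$-\Lambda/2$, and substitute into the formula for $v$. This gives
\[
q\le C\beta q+N^{O(1)}\big(|z(-\Lambda/2)|+N^{-\tau}\big).
\]
Absorbing the first term and using Duhamel's formula again, we obtain
\begin{equation}\label{ucp}
q+|z(\Lambda/2)|\le N^{O(1)}\big(|z(-\Lambda/2)|+N^{-\tau}\big).
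\end{equation}

Let $z_i$ be the value of $z(-\Lambda/2)$ for the $i$th function, and let
$\zeta_i$ be its Floquet multiplier. Choose $\alpha_i$ with
$\sum\alpha_iz_i=0$ and, after relabeling, $|\alpha_i|\le\alpha_1=1$. Apply
\eqref{ucp} successively with the coefficients $\alpha_i\zeta_i^l$. We get
$|\sum\alpha_i\zeta_i^lz_i|\le N^{O(1)-\tau}$ for $0\le l\le4$. Combining these
sums with the coefficients of the polynomial $\prod_{i>1}(\zeta-\zeta_i)$ gives
$|z_1|\le N^{O(1)-\tau}$. Now \eqref{ucp} and \eqref{ode}, applied to the first
function alone, give $1=\|v\|\le N^{O(1)-\tau}$. We fix $\tau$ so large that
this is false. Thus $I_j$ is covered by four intervals of length $2N^{-7}$.

\emph{Case 3: $j>N^6$.} Since $\|\eps^2\cL v\|\le C\eps^2$, Lemma \ref{sep}
shows that $v=e+h$ after multiplication by a scalar of modulus close to $1$.
Here $e$ is a normalized eigenfunction for some $\omega_m(k_n)$, placed at a
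single index $n\in B_j$, and $\|h\|+\|\eps^2\cL h\|\le C\eps^2$. Let $\nabla$
act as $\partial_x+ik_l$ at the index $l$. The quadratic form gives
\begin{equation}\label{grad}
\|\nabla e\|\le C\nu,\qquad \|\nabla h\|\le C\nu\eps^2 .
\end{equation}
There are $O(j^2)$ possible labels $(n,m)$, since $m\le C\nu$ by the min-max
principle.

Let $\theta,\hat\theta\in I_j$ have the same label, with
$\eta=|\hat\theta-\theta|\le1/j$. Hats denote objects belonging to
$\hat\theta$. First we check that $|(\hat e,e)|\ge1/2$. Choose the phase of the
eigenfunction so that $\partial_ke\perp e$. Differentiate the eigenvalue
equation and pair it with $\varphi=(H-\omega_m)^{-1}\partial_ke\perp e$. The
spectral gap gives $\nu\|\varphi\|+\|\nabla\varphi\|\le C\nu\|\partial_ke\|$,
and hence $\|\partial_ke\|\le C\nu$. This suffices, since $\nu\eta/N\to0$.

Put $d(\theta)=\omega_m(k_n)-c_0k_n$, so that $|d'|\ge\nu/(CN^2)$ between
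$\theta$ and $\hat\theta$. In the sense of forms,
\[
\eps^2\big((\hat\cL-\cL)\hat e,e\big)=\big(d(\hat\theta)-d(\theta)\big)(\hat e,e).
\]
By \eqref{grad}, replacing $\hat e,e$ on the left by $\hat v,v$ costs at most
$C\eta\nu\eps^2/N$. Also $\|\cN'(\hat u)-\cN'(u)\|\le C\eta$. Since
$\cL-\cN'(u)$ is symmetric and both $v$ and $\hat v$ violate \eqref{nonres},
\[
C\eps^2j^{-\tau}\ge
\eps^2\big|\big((\hat\cL-\cN'(\hat u)-\cL+\cN'(u))\hat v,v\big)\big|
\ge\eta\Big(\frac{\nu}{CN^2}-\frac{C\nu\eps^2}N-C\eps^2\Big)\ge\eta .
\]
Here we used $N\eps^2\to0$ and $\nu\ge N^{5/2}$. Dividing $I$ into $j$ equal
parts, we see that $I_j$ has outer measure at most $Cj^{3-\tau}$.

Altogether, $\bigcup_jI_j$ has outer measure $O(1/N)$, which is less than
$|I|$.
\end{proof}

\subsection{Inversion of the linearized operator}

Put $r_n=\br n^{1/30}$. For $u=U^\theta+w$, let $u^{[n]}$ be the part of $u$
with indices $|l|\le r_n$. It contains all of $U^\theta$. Define
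\[
(Vv)_n=\big(\cN'(u^{[n]})v\big)_n,\qquad T=\cL-V .
\]
The $n$th row of $V$ involves only indices $n'$ with
$\big||n|-|n'|\big|\le2r_n$. By \eqref{app} and Young's inequality,
$\|V\|\le C_*$ for a constant $C_*$.

\begin{lemma}\label{inv}
If $(\theta,w)$ is nonresonant and $0\le t\le2s$, then $Tv=g$ has a unique
solution with $\|v\|_{t,+}\le C\|g\|_{t+\tau+8,-}$, whenever the right side is
finite.
\end{lemma}

\begin{proof}
Let $v$ be supported in $B_j$. Every term of $((\cN'(u)-V)v)_n$ contains a
factor $w_l$ with $|l|\ge r_j/2$. Indeed, there is one with $|l|>r_n$, and one
with $|l|\ge\br j/4$ if $\br n<\br j/2$. So
$\|(\cN'(u)-V)v\|\le C\br j^{-s'}\|v\|$, and \eqref{nonres} holds for $T$ with
an extra factor $2$.

Call $n$ \emph{regular} if $\|G(K_n)\|_{L^2\to L^2}\le1/(2C_*)$. By Lemmas
\ref{near}, \ref{far} and \ref{sep}, used in the three cases above, all but
$C\Lambda$ indices of each $B_j$ are regular. So we can choose integers
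$0=j_0<j_1<\cdots$ with $j_{i+1}-j_i\in[\frac12,\frac34]\br{j_i}^{1/15}$ such
that all $n$ with $\big||n|-j_{i+1}\big|\le\br{j_i}^{1/20}$ are regular. Let
$\Pi_i$ be the projection onto $j_i\le|n|<j_{i+1}$, and let
$\Pi_i'=\sum_{|i'-i|\le1}\Pi_{i'}$.

Let $Tv=g$ with $g_n\in L^2$. For $i\ge1$, let $q_l$ be the norm of $v$ on
$\big||n|-j_i\big|\le3lr_{j_i}$. At regular indices $v_n=G(K_n)(g+Vv)_n$, so
\[
q_l\le C\|\Pi_{i-1}g+\Pi_ig\|+\tfrac12q_{l+1},
\qquad 1\le l\le\br{j_i}^{1/60}/4 .
\]
Iteration bounds $q_1$. In the identity $T\Pi_iv=\Pi_ig-[V,\Pi_i]v$, the
commutator is controlled by the numbers $q_1$ at the ends of the $i$th block.
Hence \eqref{nonres} gives
\[
\|\Pi_iv\|\le C\br{j_i}^\tau\|\Pi_i'g\|
+C\br{j_i}^\tau2^{-\br{j_i}^{1/60}/4}\|\Pi_i'v\| .
\]
The last coefficient tends to zero with $\eps$, uniformly in $i$. Summing
squares, we get $\|\br n^tv\|\le C\|\br n^{t+\tau}g\|$ if the left side is
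finite. This proves uniqueness. The same estimate holds for the truncation of
$T$ to $|n|<j_i$. The truncation has compact resolvent and is therefore
invertible. A weak limit as $i\to\infty$ gives existence.

Finally, let $Q$ act as $\eps^2(H(k_n)+1)^{-1}$ at the index $n$, and put
$Z=T-Q^{-1}$. Both $Q:H^{-1}\to H^1$ and $Z:L^2\to L^2$ lose at most two powers
of $\br n$. The formula $T^{-1}=Q-QZQ+QZT^{-1}ZQ$ completes the proof.
\end{proof}

\subsection{The fixed point}

We use Kirszbraun's theorem \cite{K} in its Hilbert space form: a Lipschitz map
from any subset of a real Hilbert space into a real Hilbert space extends to
the whole space with the same Lipschitz constant.

\begin{proof}[Proof of Theorem \ref{main}]
For $u=U^\theta+w$, equation \eqref{prof} reads $Tw=\mathcal R(\theta,w)$, where
\[
\mathcal R=\big[\cN(U^\theta)-\cL U^\theta\big]
+\big[\cN(U^\theta+w)-\cN(U^\theta)-Vw\big].
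\]
Expand the $n$th coefficient of the second bracket by \eqref{cubic}. The terms
with fewer than two factors $w$ cancel. We claim that each surviving term has
two factors $w_l,w_{l'}$ with $\br l\ge\br n/3$ and $\br{l'}\ge r_n$. This is
clear if $|n|<N$. If $|n|\ge N$, the largest index has modulus at least
$|n|/3>r_n$, so it belongs to a factor $w$. The term then cancels against $Vw$
unless a second index exceeds $r_n$ in modulus. This proves the claim.

Thus $\br n^{s+s'}\le C\br l^s\br{l'}^{s-1}$ in every surviving term. By Young's
inequality and \eqref{app}, $\mathcal R$ is bounded and Lipschitz from
$I\times\mathcal B$ to the norm $\|\cdot\|_{s+s',-}$, uniformly in $\eps$.

On the nonresonant set put $\mathcal F=T^{-1}\mathcal R$. Its values are
reversible, by uniqueness. For two nonresonant pairs,
\[
\mathcal F_1-\mathcal F_2
=T_1^{-1}\big(\mathcal R_1-\mathcal R_2-(T_1-T_2)\mathcal F_2\big),
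\]
and
\[
\|(T_1-T_2)v\|_{t-1,-}\le
C\big(|\theta_1-\theta_2|+\|w_1-w_2\|_{s,+}\big)\|v\|_{t,+}.
\]
By Lemma \ref{inv} the total loss is $2(\tau+8)+1<s'-1$. So $\mathcal F$ is
bounded and Lipschitz in the norm $\|\cdot\|_{s+1,+}$, with constants $C$.
Since $\br n\ge N$, both constants become $C/N$ in the norm $\|\cdot\|_{s,+}$.

Extend $\mathcal F$ to $I\times\mathcal B$ by Kirszbraun's theorem, and compose
it with the nearest-point projection onto $\mathcal B$. This leaves
$\mathcal F$ unchanged on the nonresonant set. For each $\theta\in I$ the
extension is a contraction of $\mathcal B$, and its fixed point $w(\theta)$ is
$1$-Lipschitz in $\theta$. By Lemma \ref{param}, some pair
$(\theta,w(\theta))$ is nonresonant. For this pair $Tw=\mathcal R$, so
$u=U^\theta+w$ is a reversible solution of \eqref{prof} on all of $\R\times\T$.

Each $u_n$ solves an ordinary differential equation with continuous right side
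and satisfies the vertex conditions. As $s$ is large, the series converges with
two derivatives on every edge, and the solution is classical. Finally,
\[
u=\tilde U+O(N^{1-s})=Af+O(\eps)\qquad\text{for }|X|\le\Lambda/2 .
\]
Since $\Lambda\to\infty$ as $\eps\to0$, this gives \eqref{bound} for
$\phi=\eps e^{i\ell_0\xi}u(\eps\xi,x)$.
\end{proof}

\end{document}
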